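\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cb}{\mathbb{C}}
\newcommand{\zb}{\mathbb{Z}}
\newcommand{\qb}{\mathbb{Q}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\fb}{\mathbb{F}}
\newcommand{\eb}{\mathbb{E}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\mob}{\operatorname{mob}}

\begin{document}

\title[Surfaces with higher genus BPS polynomials]{Classification of surfaces with higher genus BPS polynomials}
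\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Hu showed that, for del Pezzo surfaces of degree $\geq3$ and Hirzebruch surfaces, certain generating series of Gromov-Witten invariants with a Lambda class are Laurent polynomials in $q=e^{iu}$ with integer coefficients. They asked whether this holds for other projective surfaces. We prove that it holds exactly for the rational surfaces with $K^2\geq1$ and the surfaces birational to a K3 or abelian surface. We also determine all surfaces for which the series are Laurent polynomials with rational coefficients. On every other surface some of the series have poles at roots of unity. For the plane blown up at ten points this happens in every genus $\geq4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Block and G\"ottsche \cite{BG} refined the tropical count of curves on a toric surface to a Laurent polynomial in a variable $q$. Bousseau \cite{Bo} identified these polynomials, after the substitution $q=e^{iu}$, with series of higher genus Gromov-Witten invariants with a Lambda class. Such series make sense on any surface.

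Let $X$ be a smooth complex projective surface with canonical class $K$. Let $d\in H_2(X;\zb)$ be non-zero, let $g'\geq0$, and assume that $n:=g'-1-K\cdot d\geq0$. With $s=2\sin(u/2)$, the \emph{BPS series} is
\begin{equation}\label{eq:P}
P^X_{g',d}=s^{2-2g'+K\cdot d}\sum_{g\geq g'}u^{2g-2-K\cdot d}
\int_{[\overline M_{g,n}(X,d)]^{\vir}}(-1)^{g-g'}\lambda_{g-g'}\prod_{j=1}^n ev_j^*(\pt).
\end{equation}
Its value at $u=0$ is the genus $g'$ Gromov-Witten invariant with $n$ point insertions.

Arg\"uz and Bousseau \cite{AB} showed that $P^X_{0,d}\in\zb[q^{\pm1}]$ for every surface. Ding and Hu \cite{DH} proved a correspondence between relative invariants with a Lambda class and refined floor diagrams relative to a conic. From it they deduced that $P^X_{g',d}\in\zb[q^{\pm1}]$ in every genus for del Pezzo surfaces of degree $\geq3$, and they proved the same for Hirzebruch surfaces \cite[Theorem 1.2]{DH}. They asked whether this remains true for the other projective surfaces \cite[Question 1.3]{DH}. We answer the question for each surface.

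\subsection*{Main results}

Consider the following two families of surfaces.
\begin{enumerate}
\item[(A)] Rational surfaces with $K^2\geq0$, $\pb^1$-bundles over elliptic curves, and minimal Enriques and bielliptic surfaces.
\item[(B)] Surfaces with $p_g>0$ that are not of general type.
\end{enumerate}

\begin{theorem}[Theorems \ref{thm:poly} and \ref{thm:poles}]\label{thm:A}
The series $P^X_{g',d}$ is a Laurent polynomial in $q$ for all $g'$ and $d$ if and only if $X$ belongs to {\rm(A)} or {\rm(B)}. For these surfaces its coefficients are integers, except possibly when $g'=1$ and $K\cdot d=0$. For any other surface and any sufficiently large prime $m$, some $P^X_{g',d}$ is a rational function of $q$ with a pole at the primitive $m$-th roots of unity.
\end{theorem}

The exception in genus one does occur. So the question, as it was asked, has the following answer.

\begin{theorem}[Theorem \ref{thm:integral}]\label{thm:B}
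We have $P^X_{g',d}\in\zb[q^{\pm1}]$ for all $g'$ and $d$ if and only if $X$ is a rational surface with $K^2\geq1$, or is birational to a K3 or abelian surface. In particular, this holds for all del Pezzo surfaces.
\end{theorem}

In the K3 and abelian cases the reason is that the series vanish outside the exceptional classes.

One can also fix the genus and let the surface vary. Let $X_{10}$ be the blow-up of $\pb^2$ at ten points, with line class $H$ and exceptional classes $E_j$.

\begin{theorem}[Theorems \ref{thm:poles} and \ref{thm:genus1}]\label{thm:C}
The series $P^X_{1,d}$ is a Laurent polynomial in $q$ for every surface. On $X_{10}$, put
$$
\beta=9H-3(E_1+\dots+E_8)-2E_9-2E_{10}.
$$
For every $g'\geq4$, the series $P^{X_{10}}_{g',(g'-1)\beta}$ has a pole of order exactly $g'-3$ at each primitive $(g'-1)$-th root of unity.
\end{theorem}

We do not decide whether poles can occur in genus $2$ or $3$ on the surfaces outside (A) and (B).

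The floor diagram correspondence of \cite{DH} holds for any number $k$ of points on the conic. Theorem \ref{thm:C} and Lemma \ref{lem:blowup} show that, for $k\geq10$, the absolute series are not all finite combinations of those floor diagram counts with Laurent polynomial coefficients.

The proof treats \eqref{eq:P} as the case $a=0$ of the equivariant theory of the line bundles $\ol(aD)$, for a suitable curve $D\subset X$. By degeneration, the dependence on $a$ is an exponential polynomial whose bases are products of the functions $(2\sin(ku/2)/k)^k$. For $a\gg0$ the series has no poles at $q\neq0,1$. Hence a pole at $a=0$ can only come from the terms whose base vanishes at that point. Localization of stable pairs describes these terms by Seiberg-Witten invariants. For a well chosen class a single term survives, and its order is found from two rational curves.

\subsection*{Relation with previous results}
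Besides \cite{AB,DH}, the closest works are those of Ding and Ni \cite{DN}, who compare Gromov-Witten series with Block-G\"ottsche polynomials on further toric surfaces under conditions on the polygon, and of Blomme \cite{Bl1,Bl2}, who studies refined counts on elliptic ruled and bielliptic surfaces. Maulik and Ranganathan \cite{MR} prove Laurent polynomiality of stable pairs series for toric threefold pairs under a nefness hypothesis.

Our starting point for $a\gg0$ is Pardon's theorem on semi-Fano cycles \cite{Pa}, and the polynomiality half of Theorem \ref{thm:A} is a fairly direct application of it. The comparison with stable pairs that we use as a tool was proved for toric threefolds in \cite{MOOP}, in the language of ideal sheaves. The operators of Section \ref{sec:3} are analogues of the level-changing operators of Bryan and Pandharipande \cite{BP}. Section \ref{sec:4} rests on the work of Gholampour and Thomas \cite{GT1,GT2}, who point out its relevance to local stable pairs. Our use of universal series there follows Laarakker's treatment of Vafa-Witten invariants \cite{La}.

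\subsection*{Organization of the paper}
Section \ref{sec:2} introduces twisted invariants and treats semi-Fano classes. Section \ref{sec:3} determines their dependence on the twist. Section \ref{sec:4} does the same for stable pairs. In Section \ref{sec:5} we locate the poles and compute their orders. The classification is proved in Section \ref{sec:6}. Appendix \ref{sec:app} contains a closed formula for one series with a pole.

\subsection*{Notations}
We identify $H_2(X;\zb)$ with $H^2(X;\zb)$. A class $d$ is \emph{primitive} if $A\cdot d=1$ for some integral class $A$. The length of a partition $\mu$ is $l(\mu)$. We put $q=e^{iu}$ and
$$
s_k=2\sin\frac{ku}{2}=iq^{-k/2}(1-q^k),\qquad
\sigma_k=\Big(\frac{s_k}{k}\Big)^k,\qquad
\sigma_\mu=\prod_j\sigma_{\mu_j}.
$$
Thus $s=s_1$ and $s^2=2-q-q^{-1}$. A rational function of $q^{1/2}$ is identified with its expansions at $u=0$ and at $q=0$. Its order at $q=\zeta\neq0$ is taken at a fixed square root of $\zeta$.

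An \emph{exponential polynomial} over a field of characteristic zero is a function $a\mapsto\sum_jp_j(a)b_j^a$ on $\zb$, with polynomials $p_j$ and distinct non-zero \emph{bases} $b_j$. Its terms are determined by its values for $a\gg0$.

\section{Twisted invariants and semi-Fano classes}\label{sec:2}

\subsection{Twisted Gromov-Witten invariants}
Let $L$ be a line bundle on $X$, and write $\delta=(L-K)\cdot d$. With $\pi$ and $f$ the universal curve and map, we define
$$
F_{d,n}(L)=\sum_{g\geq0}u^{2g-2+\delta}\int_{[\overline M_{g,n}(X,d)]^{\vir}}c(-R\pi_*f^*L)\prod_{j=1}^nev_j^*(\pt)
$$
for $d\neq0$, and
$$
\sum_{d,n}Z_{d,n}(L)Q^d\frac{x^n}{n!}=\exp\Big(\sum_{d\neq0,\,n}F_{d,n}(L)Q^d\frac{x^n}{n!}\Big).
$$
Let $Y$ be the total space of $L$, and let $T=\cb^*$ scale its fibers with weight $t$. Then $F$ and $Z$ are the connected and disconnected equivariant residue series of $Y$ at $t=1$. Since $c(-R\pi_*\ol)=c(\eb^\vee)$, where $\eb$ is the Hodge bundle, we have
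\begin{equation}\label{eq:FP}
F_{d,n}(\ol)=s^{2g'-2-K\cdot d}P^X_{g',d},\qquad g'=n+1+K\cdot d,
\end{equation}
and $F_{d,n}(\ol)=0$ if $g'<0$. The corresponding residue series of stable pairs is
$$
Z^{\PT}_{d,n}(L)=i^\delta q^{-\delta/2}\sum_\chi(-q)^\chi\int_{[P_\chi(Y,d)]^{\vir}}\tau_0(\pt)^n\Big|_{t=1},
$$
where $\pt$ is pulled back from $X$.

The next lemma is the version with Lambda classes of Hu's blow-up formula \cite{Hu}.

\begin{lemma}\label{lem:blowup}
If $b:\widetilde X\to X$ is the blow-up of a point, then $P^{\widetilde X}_{g',b^*d}=P^X_{g',d}$.
\end{lemma}

\begin{proof}
Let $E$ be the exceptional curve. Apply the degeneration formula \cite{Li} to the degenerations of $X$ into $\widetilde X\cup_E\pb^2$ and of $\widetilde X$ into $\widetilde X\cup_E\fb_1$, keeping all point insertions on $\widetilde X$. The class $c(\eb^\vee)$ is the product of the classes of the vertices. Consider a vertex in the second component, of genus $g$, meeting the gluing divisor at $l$ points with total multiplicity $e$. By connectedness $e\geq1$. The integrand at this vertex has degree at most $g+l$.

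In $\pb^2$ the virtual dimension is $2e-1+g+l$, so no such vertex contributes. In $\fb_1$ it is $2e-j-1+g+l$, where $j$ is the intersection number with the negative section. Hence $j\geq1$ for a contributing vertex. The numbers $j$ add up to $b^*d\cdot E=0$, so again there is no such vertex. Both sides are therefore given by the invariants of $(\widetilde X,E)$ in class $b^*d$.
\end{proof}

\subsection{Semi-Fano classes}
A compact $1$-cycle in a threefold is \emph{semi-Fano} if $c_1$ is non-negative on each of its components. A family of threefolds, together with a compactly supported class on its space of semi-Fano cycles, defines an element of Pardon's Grothendieck group. Let $\mathsf G$ be the part of this group of virtual dimension zero, with rational coefficients. It is a ring under disjoint union, graded by the Chern number $\delta$. We use two results.
\begin{itemize}
\item \cite[Theorem 1.2]{Pa}: $\mathsf G$ is the polynomial algebra on elements $x_{g,m,\delta}$ with $g\geq0$, $m\geq1$, $\delta\geq0$ and $(m-1)\delta=0$. The element $x_{g,m,\delta}$ is the equivariant count of degree $m$ cycles in a local curve of genus $g$ and Chern number $\delta$.
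\item \cite[Theorem 1.7]{Pa}: for every element of $\mathsf G$, the stable pairs series is rational and equals the Gromov-Witten series, with the normalizations above.
\end{itemize}

\begin{proposition}\label{prop:semifano}
Suppose that $(L-K)\cdot C\geq0$ for every component $C$ of every effective divisor of class $d$.
\begin{enumerate}
\item $Z_{d,n}(L)$ is a rational function of $q^{1/2}$, equal to $Z^{\PT}_{d,n}(L)$.
\item If $\delta>0$, then $F_{d,n}(L)\in s^{\delta-2}\qb[s^2]$.
\item If $\delta=0$, there are $\Omega_{d',n}\in s^{-2}\qb[s^2]$ such that
\begin{equation}\label{eq:GV}
F_{d,n}(L)=\sum_{jd'=d}j^{n-1}\Omega_{d',n}(ju),
\end{equation}
and $\Omega_{d',n}=F_{d',n}(L)$ for primitive $d'$. If also $K\cdot d=0$, then $F_{d,n}(L)\in\qb[s^2]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal Z$ be the space of compact cycles of class $d$ in $Y$. It is of finite type and consists of semi-Fano cycles. Its fixed locus is the compact space of cycles in the zero section. By the localization theorem, there is a compactly supported equivariant class $\theta$ on $\mathcal Z$ that restricts to $t^e$ on the fixed locus, for some large $e$. The point insertion is pulled back from a class $\xi\in H^2_T(\mathcal Z)$, which is additive in the cycle.

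Put $N=e+n-\delta$, and consider the total space of $L\boxtimes\ol(1)$ as a family of threefolds over $\pb^N$. The class $\theta\xi^n\cap[\pb^N]$ defines an element $\gamma\in\mathsf G$. By virtual localization, its Gromov-Witten and stable pairs series are $Z_{d,n}(L)$ and $Z^{\PT}_{d,n}(L)$. This proves (1).

For $\alpha\in\mathsf G$ and $j\geq1$, let $\Phi_j(\alpha)$ be the connected Gromov-Witten series of the pullback of $\alpha$ under multiplication of cycles by $j$. A connected curve cannot meet both parts of a disjoint union. So $\Phi_j$ kills constants and products of two or more generators, and we may work modulo these. The degree one series of a local curve is a non-zero multiple of $s^{2g-2+\delta}$ \cite{BP}. If $\delta>0$, then $\gamma$ is a finite combination of the $x_{g,1,\delta}$. Since $F_{d,n}(L)=\Phi_1(\gamma)$, we obtain (2).

Now let $\delta=0$. Let $x'_{g,m}\in\mathsf G$ be given by the construction above, without insertions, for degree $m$ cycles in the sum of two line bundles of degree $g-1$ on a genus $g$ curve, with weights $t$ and $-t$. On both $x_{g,m,0}$ and $x'_{g,m}$, the functional $\Phi_j$ vanishes unless $j\mid m$, and $\Phi_m$ gives a non-zero multiple of $s^{2g-2}$. These powers of $s$ are linearly independent. Hence $x'_{g,m}$ is a non-zero multiple of $x_{g,m,0}$ plus a combination of generators of smaller degree $m$. By induction on $m$, the $x'_{g,m}$ span the same space as the $x_{g,m,0}$.

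By \cite[Corollary 7.2]{BP}, for $j\mid m$ the series $\Phi_j(x'_{g,m})$ is the coefficient of $Q^{m/j}$ in
$$
\log\sum_\mu Q^{|\mu|}\prod_{\square\in\mu}s_{\mathrm{hook}(\square)}^{2g-2}.
$$
This coefficient lies in $\qb[s^2]$ for $g\geq1$, and it equals $\frac jm s_{m/j}^{-2}$ for $g=0$. Let $\mob$ be the M\"obius function, and put
$$
\Omega(\alpha)=\sum_j\frac{\mob(j)}{j}\Phi_j(\alpha)(ju).
$$
Then $\Omega(x'_{0,m})=\frac1m s_m^{-2}\sum_{j\mid m}\mob(j)$, which vanishes for $m>1$. So $\Omega$ takes values in $s^{-2}\qb[s^2]$. As $\Phi_j(\gamma)=j^n\sum_{jd'=d}F_{d',n}(L)$, M\"obius inversion gives \eqref{eq:GV} with $\Omega_{d,n}=\Omega(\gamma)$.

If $K\cdot d=0$, the genus zero invariants of all classes $d'$ in \eqref{eq:GV} vanish for dimension reasons. Then no $\Omega_{d',n}$ has a term $s^{-2}$.
\end{proof}

\section{Dependence on the twist from degeneration}\label{sec:3}

In this section we show that $Z_{d,n}(\ol(aD))$ is an exponential polynomial in $a$ with explicit bases. We abbreviate $\ol(aD)$ to $aD$.

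\subsection{A fully ramified tube}
Let $\overline M_g(\pb^1;k)$ be the space of connected degree $k$ maps to $\pb^1$ relative to $0$ and $\infty$, fully ramified over both.

\begin{lemma}\label{lem:tube}
For $b\in\zb$ we have
$$
k\sum_{g\geq0}u^{2g}\int_{[\overline M_g(\pb^1;k)]^{\vir}}(-1)^g\lambda_g\,c(-R\pi_*f^*\ol(b))=\Big(\frac{s_k}{ku}\Big)^{kb}.
$$
\end{lemma}

\begin{proof}
Call the left side $\tau(b)$. Let $\overline M_g^\sim(k)$ be the corresponding space of rubber maps, and put
$$
R(z)=1+k\sum_{g\geq1}u^{2g}\int_{[\overline M^\sim_g(k)]^{\vir}}
\frac{(-1)^g\lambda_g\sum_j(-1)^j\lambda_jz^{g-j}}{1-\psi},
$$
where $\psi$ is the cotangent class of the target at one end. The coefficients of $R$ are polynomials in $z$, and $R(0)=1$ because $\lambda_g^2=0$.

Apply relative localization \cite{GV}. Let the tangent weight at $0$ be $w$, and let $\ol(b)$ have weights $t+bw$ and $t$ at $0$ and $\infty$. The rubber maps over $0$ and $\infty$ are connected, by full ramification. Since $\lambda_g$ vanishes on curves whose dual graph has a loop, they are joined by a single edge. With $z=t/w$, the two ends contribute $R(z+b)$ and $R(-z)$. The edge contribution, multiplied by $k$, tends to $1$ when $t=1$ and $w\to0$. Hence
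$$
\tau(b)=\lim_{z\to\infty}R(z+b)R(-z).
$$
A polynomial with a finite limit is constant, so $\tau(b)=R(z+b)R(-z)$ for all $z$. Taking $z=0$ gives $\tau(b)=R(b)$, and taking $b=0$ gives $R(z)R(-z)=1$. Thus $R(z+b)=R(z)R(b)$, and
$$
\log\tau(b)=bR'(0)=-bk\sum_{g\geq1}u^{2g}\int_{[\overline M_g^\sim(k)]^{\vir}}\lambda_g\lambda_{g-1}.
$$
On curves of compact type the double ramification cycle is homogeneous of degree $2g$ in $k$ \cite{Ha,MW}. So the last sum depends only on $ku$. For $k=b=1$ we have $\tau=s/u$, by the degree one formula for local curves \cite{BP}. The lemma follows.
\end{proof}

\subsection{Degeneration to the normal cone}

\begin{definition}\label{def:adm}
A smooth connected curve $D\subset X$ is \emph{admissible} for $d$ in either of the following cases.
\begin{enumerate}
\item[(I)] $D$ is ample and $D^2>D\cdot d$.
\item[(II)] $X$ is a $\pb^1$-bundle over a curve or a minimal surface of Kodaira dimension one, and $D$ is a smooth fiber of the ruling or of the elliptic fibration.
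\end{enumerate}
\end{definition}

Curves of type (I) exist for every $X$ and $d$.

\begin{proposition}\label{prop:exp}
Let $D$ be admissible for $d$. There are polynomials $p_\mu\in\cb(q^{1/2})[a]$ such that
\begin{equation}\label{eq:exp}
Z_{d,n}(aD)=\sum_{|\mu|=D\cdot d}p_\mu(a)\,\sigma_\mu^a\qquad\text{for all }a\in\zb.
\end{equation}
For $a\gg0$ this series lies in $\qb[s^{\pm1}]$ and equals $Z^{\PT}_{d,n}(aD)$.
\end{proposition}

\begin{proof}
For $a\gg0$ the class $aD-K$ is ample, except in Kodaira dimension one. In that case $aD-K$ and $K$ are both numerically positive multiples of $D$. So the last assertion follows from Proposition \ref{prop:semifano}.

Let $N$ be the normal bundle of $D$. Degenerate $X$ to $X\cup_DW$, where $W=\pb(N\oplus\ol)$ is glued along a section $D_0$ and $D$ specializes to the opposite section $D_\infty$. The classes that occur on the component $X$ have the form $d'=d-jD$ with $j\geq0$, and they are finite in number. In case (I) only $j=0$ occurs, since $D\cdot(d-jD)<0$ for $j\geq1$.

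For each $d'$ and each contact partition $\mu$, consider the disconnected relative virtual classes of $(X,D)$, with $n$ point insertions and twisted by $\ol(aD)$. Push them forward to $D^{l(\mu)}$, and sum over the genus with weight $u^{2g-2+l(\mu)+(aD-K)\cdot d'}$. This gives a vector
$$
\rho(a)\in\bigoplus_{d'}\bigoplus_{|\mu|=D\cdot d}H^*(D^{l(\mu)})^{\operatorname{Aut}\mu}\otimes\qb((u)).
$$
The bundle $\ol((a+1)D)$ extends over the degeneration as $\ol(aD)$ on $X$ and $N^a(D_\infty)$ on $W$. By the normalization sequence, the twisting class is the product of the classes of the two sides and a factor $1+a\,c_1(N)$ for each node. So the degeneration formula \cite{Li} gives
\begin{equation}\label{eq:rec}
\rho(a+1)=S_a\,\rho(a),
\end{equation}
where $S_a$ is made of twisted invariants of $(W,D_0\cup D_\infty)$. We claim that $S_a$ is triangular, with entries polynomial in $a$ and with diagonal entries $\sigma_\mu$.

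The entries that change $d'$ are strictly triangular with respect to $j$. They occur only in case (II). There $N$ is trivial, so they do not depend on $a$.

The other entries come from fiber classes. Consider a connected curve of genus $g$ in a fiber class, with $l_0$ contact points on $D_0$ and $l_\infty$ on $D_\infty$. Its moduli space fibers over $D$. Its virtual class is the fiberwise virtual class capped with $e(\eb^\vee\otimes T_D)$ \cite[Section 1.2]{MP}. It therefore acts by restricting to the diagonal of $D^{l_0}$, multiplying by a class in $H^0(D)\oplus H^2(D)$, and pushing forward along the diagonal of $D^{l_\infty}$. The $H^0$ part of this class does not depend on $a$. The $H^2$ part is affine in $a$, because $c_1(N)^2=0$.

Give $H^e(D^{l(\mu)})$ the weight $e-l(\mu)$. The $H^0$ part raises the weight by $l_0+l_\infty-2\geq0$, and the $H^2$ part raises it by two more. The weight is preserved only if every component has $l_0=l_\infty=1$ and acts through its $H^0$ part. By Lemma \ref{lem:tube} with $b=1$, such a component of degree $k$ contributes $u^k(s_k/ku)^k=\sigma_k$. This proves the claim.

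We solve \eqref{eq:rec} one coordinate at a time. Each coordinate satisfies $y(a+1)=\sigma_\mu y(a)+\varphi(a)$, where by induction $\varphi$ is an exponential polynomial with bases among the $\sigma_\nu$. Since $\sigma_\mu\neq0$, the function $y$ has the same form on all of $\zb$.

Now extend $\ol(aD)$ by $N^a$ on $W$. The degeneration formula writes $Z_{d,n}(aD)$ as the pairing of $\rho(a)$ with invariants of $(W,D_0)$. These are polynomial in $a$, for the same reasons as above. This gives \eqref{eq:exp} with $p_\mu\in\qb((u))[a]$. The coefficients of the $p_\mu$ are obtained from the values for $a\gg0$ by inverting a confluent Vandermonde matrix over $\cb(q^{1/2})$. So they lie in this field.
\end{proof}

\section{Stable pairs and Seiberg-Witten invariants}\label{sec:4}

\subsection{Basic classes}
Let $S_\beta$ be the Hilbert scheme of effective divisors of class $\beta$. It has a virtual class of dimension $v(\beta)=\beta\cdot(\beta-K)/2$ \cite{DKO}. Let $h$ be the restriction of the class of the universal divisor to $\{\pt\}\times S_\beta$, and put
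$$
\SW(\beta)=\int_{[S_\beta]^{\vir}}h^{v(\beta)}.
$$
We call $\beta$ \emph{basic} if some $h^j\cap[S_\beta]^{\vir}$ has non-zero image in $H_*(\Pic_\beta(X);\qb)$. A basic class is effective or zero, and has $v(\beta)\geq0$. If $v(\beta)=0$ or $b_1(X)=0$, then $\beta$ is basic exactly when $\SW(\beta)\neq0$. We have $\SW(0)=1$.

We use the following facts from \cite[Sections 4.4 and 4.5]{DKO} and \cite{CK}.
\begin{enumerate}
\item[(S1)] If $p_g>0$, every basic class has $v(\beta)=0$, and $\SW(K)=(-1)^{\chi(\ol_X)}$. If moreover $X$ is minimal of general type, the only basic classes are $0$ and $K$.
\item[(S2)] Suppose that $p_g=0$, $v(\beta)\geq0$ and $S_{K-\beta}=\emptyset$. If $b_1=0$, then $\SW(\beta)=1$. Otherwise $\SW(\beta)=\big((2\beta-K)\cdot\phi/2\big)^{b_1/2}$, where $\phi$ is the class of a fiber of the Albanese map.
\end{enumerate}

\subsection{The fixed loci}
Fix an integer $r$ larger than all multiplicities of the divisors in the finitely many classes under consideration.

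The sheaf of a $T$-fixed stable pair on $Y$ splits over $X$ into weight spaces $G_l\otimes L^{-l}$, $0\leq l<r$. The pair is equivalent to a chain $\ol_X\to G_0\to\dots\to G_{r-1}$ in which each $\ol_X\to G_l$ is a stable pair on $X$. By \cite[Appendix B]{PT}, such a pair is dual to an inclusion $\ol_X\subset J_l=I_l(C_l)$. Here $C_l$ is the support of $G_l$, and $I_l$ is an ideal of finite colength $n_l$. This duality holds in families, and it turns the chain into
$$
\ol_X=J_r\subset J_{r-1}\subset\dots\subset J_0.
$$
Put $C_r=0$, $n_r=0$ and $\beta_k=[C_{k-1}-C_k]$. The fixed locus is thus a disjoint union of nested Hilbert schemes, indexed by $\vec n=(n_0,\dots,n_{r-1})$ and $\vec\beta=(\beta_1,\dots,\beta_r)$, where
\begin{equation}\label{eq:chi}
d=\sum_kk\beta_k,\qquad \chi=\sum_l\big(n_l+\chi(\ol_{C_l})-l\,L\cdot C_l\big).
\end{equation}

Let $p$ denote the projection along $X$. The weight $j$ part of the virtual tangent class is $N_j=Rp_*(V_j\otimes L^j)$, where
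$$
V_j=G_{-j}-G_{j-1}^\vee-\sum_lG_{l+j}^\vee G_l+\sum_lG_{l+j-1}^\vee G_l
$$
and $G_l=0$ for $l<0$ or $l\geq r$. This follows by applying the Koszul resolution of the zero section to $\chi_Y(\ol,G)+\chi_Y(G,\ol)-\chi_Y(G,G)$, with $G$ the sheaf of the pair. Substituting $G_l=\ol-J_l^\vee$ gives
$$
V_0=\sum_{k=1}^r\big(J_k^\vee J_{k-1}-J_{k-1}^\vee J_{k-1}\big).
$$
So $N_0$ is the virtual tangent class of the nested Hilbert scheme used in \cite{GT2}. The two virtual classes agree by Siebert's formula \cite{Si}.

Put $X^{[\vec n]}=\prod_lX^{[n_l]}$ and $B=\prod_kS_{\beta_k}$. Let $M_k$ be the line bundle of the $k$-th universal divisor on $X\times B$. By \cite[Theorem 5.6]{GT2}, the virtual class pushes forward to
$$
\prod_{k=1}^rc_{n_{k-1}+n_k}(\mathsf{CO}_k)\cap\big([X^{[\vec n]}]\times[B]^{\vir}\big),\qquad
\mathsf{CO}_k=Rp_*\big(M_k-I_k^\vee I_{k-1}M_k\big).
$$
The class $\mathsf{CO}_k$ has rank $n_{k-1}+n_k$, and its Chern classes vanish above the rank \cite[Theorem 3]{GT1}.

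The formula $J_l=I_lM_{l+1}\cdots M_r$ extends the $N_j$ to $X^{[\vec n]}\times B$. The insertion $\tau_0(\pt)$ restricts to $\sum_kkh_k$, where $h_k$ is the class $h$ on $S_{\beta_k}$. Therefore $Z^{\PT}_{d,n}(L)=\sum_{\vec\beta}Z_{\vec\beta,n}(L)$, where
\begin{equation}\label{eq:term}
Z_{\vec\beta,n}(L)=\int_{[B]^{\vir}}\Big(\sum_kkh_k\Big)^n\Psi,
\end{equation}
$$
\Psi=i^\delta q^{-\delta/2}\sum_{\vec n}(-q)^\chi\int_{X^{[\vec n]}}
\frac{\prod_kc_{n_{k-1}+n_k}(\mathsf{CO}_k)}{\prod_{j\neq0}e_T(N_j)}\Big|_{t=1}\ \in H^*(B)((q^{1/2})).
$$

\subsection{Universal series}
Let $\Psi^0\in\cb((q^{1/2}))$ be the part of $\Psi$ of cohomological degree zero.

\begin{lemma}\label{lem:univ}
The terms \eqref{eq:term} have the following properties.
\begin{enumerate}
\item $Z_{\vec\beta,n}(L)=0$ unless every $\beta_k$ is basic.
\item There are universal series $\tilde\sigma_k$ of order $-k^2/2$ in $q$ such that
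$$
\Psi^0=U\cdot\prod_k\tilde\sigma_k^{\,L\cdot\beta_k}.
$$
Here $U$ is a non-zero series that depends only on the vector of integers $(\beta_k\cdot\beta_l,K\cdot\beta_k)$, and it is a homomorphism on the group generated by these vectors.
\item $Z_{\vec\beta,n}(aD)$ is $\prod_k\tilde\sigma_k^{\,aD\cdot\beta_k}$ times an element of $\cb((q^{1/2}))[a]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The leading term of $\Psi^0$ is the monomial
$$
\Lambda=i^\delta q^{-\delta/2}(-q)^\chi\prod_{j\neq0}j^{-\operatorname{rk}N_j},\qquad\text{evaluated at }\vec n=0.
$$
Its exponents are linear in the Chern numbers of $(X,L,\vec\beta)$.

Apply Grothendieck-Riemann-Roch and the recursion of Ellingsrud, G\"ottsche and Lehn \cite{EGL}, in the form for products of Hilbert schemes given in \cite[Section 5]{GNY}. The recursion is linear over $H^*(B)$. It expresses each coefficient of $\log(\Psi/\Lambda)$, in each degree, as a universal polynomial in the classes $p_*(\mathsf m)\in H^*(B)$. Here $\mathsf m$ runs over the monomials in $c_1(X)$, $c_2(X)$, $c_1(L)$ and the $c_1(M_k)$.

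The definition of $\Psi$ makes sense for disconnected surfaces. Replace $(X,L,M_k)$ by $\nu$ disjoint copies over the same base $B$. Each $p_*(\mathsf m)$ is multiplied by $\nu$. The series $\Psi/\Lambda$ is raised to the power $\nu$, because the $N_j$ and $\mathsf{CO}_k$ are additive and the higher Chern classes of $\mathsf{CO}_k$ vanish. So only the linear parts of the universal polynomials contribute. In other words,
\begin{equation}\label{eq:Theta}
\Psi=\Lambda\exp(p_*\Theta)
\end{equation}
for a universal power series $\Theta$ in $c_1(X),c_2(X),c_1(L),c_1(M_k)$ with coefficients in $\qb[[q]]$.

The class $c_1(M_k)$ is $h_k$ plus the pullback of the class of a Poincar\'e bundle. So $\Psi$ is a polynomial in the $h_k$ and in classes pulled back from the Picard varieties. This proves (1).

By \eqref{eq:Theta}, $\Psi^0$ is a multiplicative function of the Chern numbers of $(X,L,\vec\beta)$. When $\vec\beta=0$ the only pair is the empty one, so $\Psi^0=1$. Dividing by this case removes the dependence on $K^2$, $c_2(X)$, $L^2$ and $L\cdot K$. By \eqref{eq:chi}, the order of $\tilde\sigma_k$ is $-\sum_{l<k}(l+\frac12)=-k^2/2$. This proves (2).

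Finally, the positive degree part of $p_*\Theta$ is nilpotent. It has degree at most two in $a$, since $c_1(L)^3=0$. This proves (3).
\end{proof}

\section{Poles of the BPS series}\label{sec:5}

\subsection{Location of the poles}

\begin{proposition}\label{prop:polar}
We have $\tilde\sigma_k=\sigma_k$. Let $D$ be admissible for $d$, and let $a\in\zb$.
\begin{enumerate}
\item $Z_{d,n}(aD)$ is a rational function of $q^{1/2}$, equal to $Z^{\PT}_{d,n}(aD)$.
\item Let $\zeta\in\cb\setminus\{0,1\}$. Let $Z^\zeta(a)$ be the sum of the $Z_{\vec\beta,n}(aD)$ over those $\vec\beta$ for which $D\cdot\beta_k>0$ for some $k$ with $\zeta^k=1$. Then $Z^\zeta(a)$ is a rational function, and $Z_{d,n}(aD)-Z^\zeta(a)$ is regular at $q=\zeta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Expand \eqref{eq:exp} at $q=0$. By Proposition \ref{prop:exp} and Lemma \ref{lem:univ}(3), both $Z_{d,n}(aD)$ and $Z^{\PT}_{d,n}(aD)$ are exponential polynomials over $\cb((q^{1/2}))$. They agree for $a\gg0$, so they agree term by term. This proves (1).

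Take $X=\fb_1$, $D$ a fiber, $d=kE$ with $E$ the negative section, and $n=0$. The term with $\beta_k=E$ is non-zero. Its base $\tilde\sigma_k$ is the only one of order $-k^2/2$ on the side of stable pairs. Among the $\sigma_\mu$ with $|\mu|=k$, only $\sigma_k$ has this order. Hence $\tilde\sigma_k=\sigma_k$.

Since $D$ is nef, it follows that $Z^\zeta(a)$ is the sum of the terms of \eqref{eq:exp} whose base vanishes at $\zeta$. Its order at $\zeta$ tends to infinity with $a$. Let $Z'(a)$ be the sum of the other terms. By Proposition \ref{prop:exp}, $Z'(a)$ is regular at $\zeta$ for $a\gg0$.

The sequence $Z'(a)$ satisfies a linear recurrence whose characteristic polynomial is a product of factors $z-\sigma_\mu$ with $\sigma_\mu(\zeta)\neq0$. This polynomial has coefficients in the local ring at $\zeta$, and its constant term is a unit. Running the recurrence backwards shows that $Z'(a)$ is regular at $\zeta$ for every $a$.
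\end{proof}

\begin{proposition}\label{prop:int}
For every surface, $P^X_{g',d}$ is a rational function of $q$ whose poles in $\cb^*$ are roots of unity different from $1$. If $n>0$ or $d$ is primitive, its expansion at $q=0$ lies in $\zb((q))$.
\end{proposition}

\begin{proof}
Put
$$
\mathsf P(t,x)=\sum_{d,n,\chi}(-q)^\chi Q^d\frac{x^n}{n!}\int_{[P_\chi(X\times\cb,d)]^{\vir}}\tau_0(\pt)^n.
$$
By Proposition \ref{prop:polar}(1) with $a=0$ and by \eqref{eq:FP}, the series $P^X_{g',d}$ is rational, and its expansion is
$$
(-q)^{g'-1}(1-q)^{2-2g'+K\cdot d}\cdot[Q^d]\,\partial_x^n\log\mathsf P(1,0).
$$
Only integer powers of $q$ occur. If $\zeta$ is not a root of unity, then $Z^\zeta=0$, so there is no pole at $\zeta$. There is none at $q=1$, since \eqref{eq:P} is a power series in $u$.

The spaces of stable pairs on $X\times\pb^1$ are projective schemes. Their equivariant invariants with integral primary insertions lie in $\zb[t]$. Take the classes $(d,0)$ and insert $n$ copies of $\pt\times[0]$. By localization, $\partial_x^n\mathsf P(1,0)\cdot\mathsf P(-1,0)$ has integer coefficients for each $n\geq0$. For $n=0$ this series has constant term $1$ in $Q$. Dividing by it, we see that every $\partial_x^n\mathsf P(1,0)/\mathsf P(1,0)$ has integer coefficients. For $n>0$, the derivative $\partial^n_x\log\mathsf P(1,0)$ is an integer polynomial in these quotients.

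For $n=0$, insert instead one copy of $A\times[0]$ with $A\in H^2(X;\zb)$. The same argument shows that $(A\cdot d)[Q^d]\log\mathsf P(1,0)$ has integer coefficients.
\end{proof}

\subsection{The order of a pole}
Consider the term with $\beta_m=\beta$, all other $\beta_k$ zero, and $n=v(\beta)$. In \eqref{eq:term} only $\Psi^0$ contributes. By Lemma \ref{lem:univ}(2), the term equals
\begin{equation}\label{eq:pure}
m^{v(\beta)}\SW(\beta)\,A_m^{v(\beta)}B_m^{K\cdot\beta}\,\sigma_m^{(L-K)\cdot\beta}
\end{equation}
for universal non-zero series $A_m$ and $B_m$. Here we use that the vectors $(v(\beta),K\cdot\beta)$ generate $\zb^2$. Indeed, the negative section of $\fb_1$ gives $(0,-1)$, and a ruling of $\pb^1\times\pb^1$ gives $(1,-2)$.

\begin{lemma}\label{lem:AB}
For $m\geq2$, the series $A_m$ and $B_m$ are rational functions of $q^{1/2}$. Each vanishes to order exactly two at every primitive $m$-th root of unity $\zeta$.
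\end{lemma}

\begin{proof}
We use the two curves $\beta$ just mentioned. Let $D$ be a fiber with $D\cdot\beta=1$. Take $L=\ol(-D)$ on $\fb_1$ and $L=\ol(-2D)$ on $\pb^1\times\pb^1$. In both cases $(L-K)\cdot\beta=0$, and every divisor of class $j\beta$ is a sum of curves of class $\beta$. So \eqref{eq:GV} applies to all multiples of $\beta$.

Put $n=v(\beta)$. There is exactly one curve of class $\beta$ through $n$ points, and it is unobstructed in $X$. Hence $\Omega_{\beta,n}$ begins with $u^{-2}$, and $\Omega_{\beta,n}(mu)$ has a double pole at $\zeta$. All other contributions to $Z_{m\beta,n}(L)$ are products of series $\Omega(ju)$ with $j<m$, which are regular at $\zeta$. So $Z_{m\beta,n}(L)$ has a pole of order exactly two.

The sum $Z^\zeta$ of Proposition \ref{prop:polar} consists of the single term \eqref{eq:pure}. It follows that $B_m^{-1}$ and $A_mB_m^{-2}$ are rational functions of order $-2$ at $\zeta$.
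\end{proof}

\begin{proposition}\label{prop:criterion}
Let $D$ be an ample divisor, or a fiber as in Definition \ref{def:adm}{\rm(II)}. Let $\beta$ be a class with $\SW(\beta)\neq0$ and $D\cdot\beta>0$. Suppose that a linear form $\omega$ on $H_2(X;\qb)$ satisfies:
\begin{enumerate}
\item[(i)] $\omega(\gamma)>0$ for every non-zero basic class $\gamma$;
\item[(ii)] $\omega(\gamma)\geq\omega(\beta)$ for every basic class $\gamma$ with $D\cdot\gamma>0$.
\end{enumerate}
Let $m\geq2$ be prime to the order of the torsion of $H_2(X;\zb)$, and assume that
$$
e:=(m-1)K\cdot\beta-\beta^2>0.
$$
Put $g'=1+v(\beta)+mK\cdot\beta$. Then $P^X_{g',m\beta}$ has a pole of order exactly $e$ at each primitive $m$-th root of unity $\zeta$.
\end{proposition}

\begin{proof}
If $D$ is ample, replace it by a smooth curve in a high multiple of its class, admissible for $m\beta$. Apply Proposition \ref{prop:polar}(2) with $a=0$.

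In a non-zero term of $Z^\zeta(0)$ all $\beta_k$ are basic, and $D\cdot\beta_k>0$ for some $k$ divisible by $m$. By (i) and (ii),
$$
\omega\Big(\sum_kk\beta_k\Big)\geq m\,\omega(\beta),
$$
with equality only if $\beta_m$ is the only non-zero entry. Hence $Z_{d',n'}(\ol)$ is regular at $\zeta$ whenever $m\beta-d'$ is effective and $\omega(d')<m\,\omega(\beta)$.

For $d=m\beta$, equality gives $m\beta_m=m\beta$, so $\beta_m=\beta$. With $n=v(\beta)$, the sum $Z^\zeta(0)$ is the single term \eqref{eq:pure}. The function $\sigma_m$ vanishes to order $m$ at $\zeta$. By Lemma \ref{lem:AB}, the term has order
$$
2v(\beta)+2K\cdot\beta-mK\cdot\beta=-e.
$$

Finally, $F_{m\beta,n}(\ol)-Z_{m\beta,n}(\ol)$ is a combination of products of at least two series $Z_{d',n'}(\ol)$ with $d'\neq0$. In a non-zero product each $d'$ is a sum of basic classes. So $0<\omega(d')<m\,\omega(\beta)$, and the product is regular at $\zeta$. We conclude by \eqref{eq:FP}.
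\end{proof}

If $K\cdot\beta>0$, every sufficiently large prime $m$ satisfies the conditions on $m$.

\section{The classification}\label{sec:6}

In this section we use the Enriques-Kodaira classification and the deformation invariance of Gromov-Witten invariants.

\subsection{Surfaces without poles}

\begin{theorem}\label{thm:poly}
If $X$ belongs to {\rm(A)} or {\rm(B)}, then every $P^X_{g',d}$ lies in $\qb[q^{\pm1}]$. It lies in $\zb[q^{\pm1}]$ unless $g'=1$ and $K\cdot d=0$.
\end{theorem}

\begin{proof}
Whenever Proposition \ref{prop:semifano} applies with $L=\ol$, it gives $P^X_{g',d}\in s^{-2g'}\qb[s^2]$. As $P^X_{g',d}$ is a power series in $u$, it then lies in $\qb[s^2]$.

A surface in (A) is deformation equivalent to one with $-K$ nef. For rational surfaces take $\pb^1\times\pb^1$ or the blow-up of at most nine points on a smooth cubic. For ruled surfaces take the projectivization of a semistable bundle. So Proposition \ref{prop:semifano} applies to every class.

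Let $X$ be in (B), with minimal model $X_0$, and let $\Delta$ be the zero divisor of a non-zero holomorphic $2$-form on $X_0$. After a deformation, $X$ is the blow-up of $X_0$ at distinct points outside $\Delta$. By cosection localization \cite{KL}, the invariants vanish unless $d$ is represented by a connected curve inside $\Delta$ or inside an exceptional curve. In the second case Proposition \ref{prop:semifano} applies on $X$.

In the first case we pass to $X_0$ by Lemma \ref{lem:blowup}. There $K$ is nef and $K\cdot\Delta=0$, so $K\cdot d=0$. Then $K$ has degree zero on every component of every divisor of class $d$, and Proposition \ref{prop:semifano} applies again.

In all cases the series vanishes if $K\cdot d>0$. So a non-zero series with $n=0$ has either $g'=1$ and $K\cdot d=0$, or $g'=0$ and $K\cdot d=-1$. In the latter case $d$ is primitive. The integrality statement follows from Proposition \ref{prop:int}.
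\end{proof}

\subsection{Surfaces with poles}

\begin{theorem}\label{thm:poles}
Suppose that $X$ belongs to neither {\rm(A)} nor {\rm(B)}. For every sufficiently large prime $m$, some $P^X_{g',d}$ has a pole at the primitive $m$-th roots of unity. For the class $\beta$ on $X_{10}$ of Theorem \ref{thm:C} and every $m\geq3$, the series $P^{X_{10}}_{m+1,m\beta}$ has a pole of order exactly $m-2$ at the primitive $m$-th roots of unity.
\end{theorem}

\begin{proof}
Up to deformation, $X$ is an iterated blow-up of a surface in one of the four cases below. By Lemma \ref{lem:blowup}, it is enough to find, in each case, data $(D,\beta,\omega)$ as in Proposition \ref{prop:criterion} with $K\cdot\beta>0$.

\smallskip
\textbf{Case (1):} $X$ is minimal of general type.

Let $D$ be ample and $\omega(\gamma)=D\cdot\gamma$. A non-zero basic class exists: take $K$ if $p_g>0$, and $2K$ if $p_g=0$, in which case $b_1=0$. Let $\beta$ be one of least degree. Then $\SW(\beta)\neq0$, because $v(\beta)=0$ or $b_1=0$. If $K\cdot\beta=0$, the Hodge index theorem gives $\beta^2<0$, so $v(\beta)<0$. Hence $K\cdot\beta>0$.

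\smallskip
\textbf{Case (2):} $X$ is minimal of Kodaira dimension one, with $p_g=0$.

Here $b_1\leq2$. Let $D$ be a fiber, and let $\omega$ be the degree for a polarization. High multiples of the polarization are basic by (S2). Let $\beta$ have least degree among the basic classes with $D\cdot\beta>0$. Then $K\cdot\beta>0$, since $K$ is numerically a positive multiple of $D$. Also $S_{K-\beta}=\emptyset$, since $D\cdot(K-\beta)<0$.

Suppose that $\SW(\beta)=0$. By (S2) we have $b_1=2$ and $(2\beta-K)\cdot\phi=0$. The Hodge index theorem gives $8v(\beta)=(2\beta-K)^2\leq0$. So $v(\beta)=0$, and $\beta$ is not basic. This contradiction shows that $\SW(\beta)\neq0$.

\smallskip
\textbf{Case (3):} $X$ is a $\pb^1$-bundle over a curve of genus $g_0\geq2$.

Let $D$ be a fiber. There is a unique class $\beta$ with $D\cdot\beta=1$ and $\beta^2\in\{g_0-1,g_0\}$. It satisfies
$$
K\cdot\beta=2g_0-2-\beta^2,\qquad v(\beta)\in\{0,1\},\qquad \SW(\beta)=2^{g_0}.
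$$
Let $A$ be ample, and put $\omega(\gamma)=A\cdot\gamma+(A\cdot\beta)(D\cdot\gamma)$. Condition (i) is clear, and so is (ii) when $D\cdot\gamma\geq2$. If $D\cdot\gamma=1$, then $\gamma=\beta+jD$ and $v(\gamma)=v(\beta)+2j$. So $j\geq0$, and (ii) holds.

We have $K\cdot\beta>0$ unless $g_0=\beta^2=2$. In that case put $C=\beta-D$, so that $C^2=0$ and $K=-2C+2D$. A non-zero basic class $xC+yD$ has $x\geq0$ and $v=xy-x+y\geq0$. Hence $y\geq1$. We now take $\omega(xC+yD)=y$ and replace $\beta$ by $2C+D$. This class has $K\cdot\beta=2$, $v(\beta)=1$ and $\SW(\beta)=9$.

\smallskip
\textbf{Case (4):} $X$ is $X_{10}$, or the blow-up at one point of an Enriques surface, a bielliptic surface or a $\pb^1$-bundle over an elliptic curve.

Here $K^2=-1$. After a deformation, there is a nef class $M$ with $M^2=2$ and $K\cdot M=0$:
\begin{itemize}
\item View $X_{10}$ as the blow-up of a del Pezzo surface of degree one at two general points. Let $M$ be the sum of the strict transforms of the two anticanonical curves through these points.
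\item An Enriques or bielliptic surface has a class of square $2$, since its numerical lattice contains a hyperbolic plane. A change of sign and reflections in $(-2)$-curves make it nef. Let $M$ be its pullback.
\item In the ruled case we may take $X$ to be the blow-up of the symmetric square of an elliptic curve. The symmetric square has nef anticanonical class and is covered by sections of square $1$. Let $M$ be the pullback of its anticanonical class plus the strict transform of such a section through the point.
\end{itemize}
Put $\beta=M-K$. Then $\beta^2=K\cdot\beta=1$ and $M\cdot\beta=2$, so $\beta$ lies in the positive cone and $v(\beta)=0$. We have $S_{K-\beta}=\emptyset$, since $M\cdot(K-\beta)<0$. If $b_1>0$, then $(2\beta-K)\cdot\phi=2M\cdot\phi-3K\cdot\phi>0$. So $\SW(\beta)\neq0$ by (S2).

Let $D$ be ample and $\omega(\gamma)=\beta\cdot\gamma$. Suppose that a non-zero basic class $\gamma$ has $\beta\cdot\gamma\leq0$. Then
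$$
\gamma^2\geq K\cdot\gamma=M\cdot\gamma-\beta\cdot\gamma\geq0.
$$
As $\gamma$ is effective, it lies in the closed positive cone. This forces $\beta\cdot\gamma>0$, a contradiction. Hence $\omega(\gamma)\geq1=\omega(\beta)$ for every non-zero basic class, which gives (i) and (ii).

On $X_{10}$ the class $M-K$ is the class of Theorem \ref{thm:C}, and there is no torsion. Proposition \ref{prop:criterion} applies for every $m\geq3$, with $g'=m+1$ and $e=m-2$.
\end{proof}

\subsection{Genus one and integrality}

\begin{theorem}\label{thm:genus1}
For every surface, $P^X_{1,d}$ is a Laurent polynomial in $q$. It has integer coefficients if $K\cdot d<0$.
\end{theorem}

\begin{proof}
We have $e(\eb^\vee\otimes T_{\pb^1})=(-1)^g\lambda_g+(-1)^{g-1}\lambda_{g-1}c_1(T_{\pb^1})$. So, for $n=-K\cdot d$, the series $2s^nP^X_{1,d}$ is the connected Gromov-Witten series of $X\times\pb^1$ in class $(d,0)$ with $n$ insertions $\pt\times[\pb^1]$.

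If $n>0$, this is a finite combination of the $s^{2g-2+n}$, $g\geq0$, by \cite{Zi,DW}. Integrality follows from Proposition \ref{prop:int}. If $n=0$, the genus zero invariants vanish. The integrality and finiteness of Gopakumar-Vafa invariants \cite{IP,DIW} then give
\begin{equation}\label{eq:genus1}
2P^X_{1,d}(q)=\sum_{jd'=d}\frac1j\,\Pi_{d'}(q^j),\qquad \Pi_{d'}\in\zb[q^{\pm1}].
\end{equation}
In particular, $P^X_{1,d}$ is a Laurent polynomial.
\end{proof}

\begin{theorem}\label{thm:integral}
All $P^X_{g',d}$ lie in $\zb[q^{\pm1}]$ if and only if $X$ is rational with $K^2\geq1$, or is birational to a K3 or abelian surface.
\end{theorem}

\begin{proof}
A rational surface with $K^2\geq1$ deforms to a del Pezzo surface, which has no curves with $K\cdot d=0$. For K3 and abelian surfaces, the divisor $\Delta$ in the proof of Theorem \ref{thm:poly} is empty. In both cases the series with $K\cdot d=0$ vanish, and Theorem \ref{thm:poly} gives integrality.

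For the converse, Theorem \ref{thm:poles} and Lemma \ref{lem:blowup} reduce us to two cases. Either $X$ is in (A) with $K^2=0$ and $-K$ nef, or $X$ is minimal of Kodaira dimension one with $p_g>0$.

In each case there is a non-zero basic class $\beta$ with $\beta^2=K\cdot\beta=0$. By (S1), we can take $K$ if $p_g>0$. By (S2), we can take $-K$ if $X$ is rational or ruled. On an Enriques or bielliptic surface we can take an isotropic class of positive degree, not proportional to $\phi$ in the bielliptic case. Choose such a basic class $\beta$ of least degree.

Suppose that $\beta=\sum_kk\beta_k$ with all $\beta_k$ basic. Since $K$ or $-K$ is nef, $K\cdot\beta_k=0$. So $\beta_k^2\geq0$, and the $\beta_k$ lie in the closed positive cone. Now $\beta^2=0$ forces $\beta_k^2=0$, and minimality gives $\beta_1=\beta$. By \eqref{eq:pure}, $Z_{\beta,0}(\ol)=\SW(\beta)\neq0$. Hence $F_{d,0}(\ol)\neq0$ for some effective $d$ with $\beta-d$ effective or zero. This class has $K\cdot d=0$ and $P^X_{1,d}\neq0$.

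Let $p$ be an odd prime not dividing the order of the torsion of $H_2(X;\zb)$. By \eqref{eq:genus1},
$$
P^X_{1,pd}(q)-\frac1pP^X_{1,d}(q^p)\in\zb_{(p)}[q^{\pm1}].
$$
For large $p$, it follows that $P^X_{1,pd}$ has a coefficient that is not an integer.
\end{proof}

\appendix

\section{Some computations}\label{sec:app}

We compute a series with a pole in closed form.

On $\fb_1$, let $E$ be the negative section and $D$ a fiber. The only basic multiples of $E$ are $0$ and $E$. For a partition $\nu$ with distinct parts, let $w_\nu$ be the term \eqref{eq:term} with $L=\ol$, $n=0$, $\beta_k=E$ for $k\in\nu$, and $\beta_k=0$ otherwise. Proposition \ref{prop:polar} gives
$$
Z_{mE,0}(aD)=\sum_{|\nu|=m}w_\nu\,\sigma_\nu^a.
$$
For $a=0$ the left side is $1/(m!\,s^m)$. For $a=-1$ it is the coefficient of $Q^m$ in $\exp\sum_jQ^j/(js_j^2)$, by \cite{FP}. Solving these equations for $m\leq3$, we find
$$
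w_{(1)}=\frac1s,\qquad w_{(2)}=\frac1{2s^2},\qquad
w_{(3)}=\frac{3-s^2}{3s^3(9-2s^2)},\qquad w_{(2,1)}=\frac1{2s^3(9-2s^2)}.
$$
For $m=2$ there are two equations and one unknown. They are consistent, since $w_{(2)}/\sigma_2=\frac1{2s^4}+\frac1{2s_2^2}$.

Now let $X$ be minimal of general type with $p_g>0$. Put $\kappa=K^2$ and $\varepsilon=(-1)^{\chi(\ol_X)}$. The intersection numbers of Lemma \ref{lem:univ}(2) for $K$ are $-\kappa$ times those for $E$. By (S1),
$$
Z_{mK,0}(\ol)=\sum_{|\nu|=m}\varepsilon^{l(\nu)}w_\nu^{-\kappa}.
$$
Taking the logarithm, we obtain
$$
P^X_{3\kappa+1,3K}=\varepsilon\left(\frac{6q+15+6q^{-1}}{q+1+q^{-1}}\right)^{\kappa}+\big(4q+10+4q^{-1}\big)^{\kappa}-2^{\kappa}+\frac{\varepsilon}{3}.
$$
The pole at the primitive cube roots of unity has order $\kappa$, in agreement with Proposition \ref{prop:criterion}. The value at $q=1$ is $\varepsilon9^\kappa+18^\kappa-2^\kappa+\varepsilon/3$. This is the connected unramified spin Hurwitz number of degree three for a curve of genus $\kappa+1$ and parity $\varepsilon$ \cite{Gu}.

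\end{document}
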